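\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.28in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\aff}{\operatorname{aff}}

\title{Pyramids over Ramsey sets by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite Euclidean set is Ramsey if, for each fixed number of colours, every colouring of a space of high enough dimension contains a monochromatic congruent copy of it. Moore and Mirabi independently proved that a Ramsey set remains Ramsey when a point outside its affine hull is added. Their proofs rely on the Frankl--R\"odl simplex theorem and on K\v{r}\'{\i}\v{z}'s orbit-gluing theorem, respectively. We give a short proof that needs only compactness and the pigeonhole principle. The simplex theorem follows as a corollary.
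\end{abstract}

\section{Introduction}

We say that a finite subset $Y$ of a Euclidean space is \emph{Ramsey} if for each $r\geq 1$ there is an $n$ such that, however $\RR^n$ is coloured with $r$ colours, some colour class contains a congruent copy of $Y$. The study of these sets began with Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}, who showed that they lie on spheres and that they are closed under Cartesian products.

For a long time there were two candidate descriptions of the Ramsey sets: the spherical sets, and the subsets of finite transitive sets \cite{LRW}. Counterexamples to both have recently been announced, by P\'alv\"olgyi \cite{Palvolgyi} and by OpenAI \cite{OpenAI} respectively, and the latter preprint also gives an algebraic classification. Before this, Ivan, Leader and Walters \cite[Conjecture~8]{ILW} had singled out a statement about pyramids that both descriptions predict. It is now a theorem.

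\begin{theorem}[Moore \cite{Moore}, Mirabi \cite{Mirabi}]\label{thm:main}
If $B$ is a finite Ramsey set and the point $z$ does not lie in the affine hull of $B$, then $B\cup\{z\}$ is Ramsey.
\end{theorem}

Starting from a single point and adding one vertex at a time, Theorem~\ref{thm:main} shows that every affinely independent set is Ramsey. This is the simplex theorem of Frankl and R\"odl \cite{FranklRodl}. Moore's proof takes the simplex theorem as an input, and combines it with the product theorem, compactness and an induction on the number of colours. Mirabi's proof uses a construction from \cite{ILW} that cyclically shifts a large number of coordinates, together with K\v{r}\'{\i}\v{z}'s product and orbit-gluing theorems for configurations carrying an equivalence relation \cite[Theorems~3.2 and~4.1]{Kriz}.

In this note we prove Theorem~\ref{thm:main} without assuming any result of Ramsey theory, and so we also obtain a short proof of the simplex theorem. We show directly that two perpendicular copies of a Ramsey set form a Ramsey set (Lemma~\ref{lem:cross}), and then apply this fact repeatedly.

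The ingredients have precedents. Lemma~\ref{lem:cross} could be deduced from the two theorems of K\v{r}\'{\i}\v{z} by gluing along the exchange of two coordinates, and our proof of it is the product argument of \cite{EGMRSS} followed by one use of the pigeonhole principle. Our first application of the lemma is essentially the two-coordinate case of the construction in \cite{ILW,Mirabi}. The new observation is that the lemma, applied to a pyramid and the midpoint of its altitude, produces a lower pyramid on the same base. This makes both the long cyclic shifts and the simplex theorem unnecessary.

\section{Preliminaries}

An \emph{isometric embedding} is a distance-preserving map, and a \emph{copy} of a set is its image under such a map. If $Y\subseteq\RR^d$ and $n\geq d$, then every isometric embedding of $Y$ into $\RR^n$ extends to an isometric embedding of $\RR^d$. Copies and subsets of Ramsey sets are clearly Ramsey.

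We need the usual compactness principle (compare \cite[Proposition~4]{EGMRSS}), in a form that keeps track of one extra point. No condition is placed on the colour of that point.

\begin{lemma}\label{lem:compact}
Let $Y\subseteq\RR^d$ be Ramsey, let $o\in\RR^d$ and let $k\geq 1$. There are a dimension $n$ and a finite set $P\subseteq\RR^n$ such that every $k$-colouring of $\RR^n$ admits an isometric embedding $f:\RR^d\to\RR^n$ with $f(Y)$ monochromatic and $f(o)\in P$.
\end{lemma}

\begin{proof}
Take $n\geq d$ such that every $k$-colouring of $\RR^n$ has a monochromatic copy of $Y$. For each isometric embedding $f:\RR^d\to\RR^n$, the colourings that are constant on the finite set $f(Y)$ form an open subset of $\{1,\dots,k\}^{\RR^n}$. These open sets cover the space, which is compact by Tychonoff's theorem. Choose finitely many $f$ whose sets cover it, and let $P$ consist of the corresponding points $f(o)$.
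\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Here is the idea. Given a Ramsey set $Y$ and a point $o$, we find $r+1$ monochromatic copies of $Y$ in mutually perpendicular subspaces, each placed around one common point as $Y$ is placed around $o$. With $r$ colours, two of these copies have the same colour. We may therefore swing any point of $Y$ through a right angle about $o$, into a new dimension, and add the result to $Y$ without losing the Ramsey property.

Swinging a point of the base gives all sufficiently tall pyramids. Swinging the apex about the midpoint of the altitude divides the height by $\sqrt2$ (Figure~\ref{fig:swing}). Every positive height can be reached in this way.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4]
\draw (0,0) -- (0,2);
\draw (0,1) -- (1,1);
\draw (0,1.13) -- (0.13,1.13) -- (0.13,1);
\draw[thick] (0,0) -- (1,1);
\draw[dashed,->] (0,2) arc (90:6:1);
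\fill (0,0) circle (1.2pt) node[below] {foot $u$};
\fill (0,1) circle (1.2pt) node[left] {$o$};
\fill (0,2) circle (1.2pt) node[above] {old apex};
\fill (1,1) circle (1.2pt) node[right] {new apex};
\node[left] at (0,0.5) {$t/2$};
\node[left] at (0,1.5) {$t/2$};
\node[right] at (0.5,0.38) {$t/\sqrt2$};
\end{tikzpicture}
\caption{Lowering a pyramid of height $t$. The affine hull of the base is perpendicular to the page and meets it at $u$.}
\label{fig:swing}
\end{figure}

We begin with the two perpendicular copies.

\begin{lemma}\label{lem:cross}
If $Y\subseteq\RR^d$ is Ramsey and $o\in\RR^d$, then $(Y\times\{o\})\cup(\{o\}\times Y)$ is Ramsey.
\end{lemma}

\begin{proof}
Fix the number of colours $r$, and put $m=r+1$. For $i=1,\dots,m$ in turn, let $Q_i=P_1\times\dots\times P_{i-1}$ (so $Q_1$ contains just the empty tuple), and let $P_i\subseteq\RR^{n_i}$ be the finite set given by Lemma~\ref{lem:compact} for $k=r^{|Q_i|}$.

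Let $\chi$ be an $r$-colouring of $\RR^{n_1}\times\dots\times\RR^{n_m}$. We choose points $p_m,\dots,p_1$, in that order. Once $p_{i+1},\dots,p_m$ are chosen, colour each $x\in\RR^{n_i}$ by the list
\[
  \bigl(\chi(q,x,p_{i+1},\dots,p_m)\bigr)_{q\in Q_i}.
\]
There are at most $r^{|Q_i|}$ lists, so there is an isometric embedding $f_i:\RR^d\to\RR^{n_i}$ such that all points of $f_i(Y)$ have the same list and $p_i:=f_i(o)$ lies in $P_i$.

When all the choices are made, we have $(p_1,\dots,p_{i-1})\in Q_i$ for every $i$. Hence each of the $r+1$ sets
\[
  Y_i=\{(p_1,\dots,p_{i-1},f_i(y),p_{i+1},\dots,p_m):y\in Y\}
\]
is monochromatic under $\chi$. Two of them, say $Y_i$ and $Y_j$ with $i<j$, have the same colour. The isometric embedding
\[
  (x,x')\longmapsto(p_1,\dots,p_{i-1},f_i(x),p_{i+1},\dots,p_{j-1},f_j(x'),p_{j+1},\dots,p_m)
\]
sends $Y\times\{o\}$ to $Y_i$ and $\{o\}\times Y$ to $Y_j$, so $Y_i\cup Y_j$ is the required copy.
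\end{proof}

We turn to the pyramid. If $B$ is empty there is nothing to prove, so fix $b_0\in B$. Write $z=u+he$, where $u\in\aff(B)$, $h>0$, and $e$ is a unit vector perpendicular to $\aff(B)$. For $t>0$ let
\[
  X_t=B\cup\{u+te\}.
\]
The apex of $X_t$ is at squared distance $\|b-u\|^2+t^2$ from each $b\in B$. We must show that $X_h$ is Ramsey.

Suppose that $Y\supseteq B$ is Ramsey, that $y\in Y$, and that $o=u+se$ with $s>0$. By Lemma~\ref{lem:cross}, the set $(B\times\{o\})\cup\{(o,y)\}$ is Ramsey. For every $b\in B$,
\[
  \|(b,o)-(o,y)\|^2=\|b-o\|^2+\|y-o\|^2=\|b-u\|^2+s^2+\|y-o\|^2,
\]
so this set is a copy of one of our pyramids. Thus
\begin{equation}\label{eq:swing}
  X_\tau\text{ is Ramsey, where }\tau^2=s^2+\|y-o\|^2.
\end{equation}
We use this in two ways.

\medskip
\noindent\emph{Tall pyramids are Ramsey.} Take $Y=B$ and $y=b_0$. Then $\tau^2=2s^2+\|b_0-u\|^2$ in \eqref{eq:swing}. As $s>0$ is arbitrary, $X_t$ is Ramsey for every $t>\|b_0-u\|$.

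\medskip
\noindent\emph{If $X_t$ is Ramsey, then so is $X_{t/\sqrt2}$.} Take $Y=X_t$, $y=u+te$ and $s=t/2$. Then $\tau^2=t^2/4+t^2/4=t^2/2$ in \eqref{eq:swing}.

\medskip
Choose an integer $\ell\geq0$ with $2^{\ell/2}h>\|b_0-u\|$. The pyramid of height $2^{\ell/2}h$ is Ramsey by the first statement, and $\ell$ applications of the second show that $X_h=B\cup\{z\}$ is Ramsey. \qed

\end{document}
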